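\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Littlewood--Nazarov inequality at the critical length]
{Divided Differences and the Littlewood--Nazarov Inequality at the Critical Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For real frequencies $\lambda_1<\dots<\lambda_N$ with gaps at least $1$,
Nazarov proved that $\sum|a_k|/k$ is dominated by the $L^1$ norm of
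$\sum a_ke^{2\pi i\lambda_kt}$ on any interval of length $T>1$. The case $T=1$
was left open. We show that the inequality fails there, and that its best
constant is comparable to $\log\min\{N,1/(T-1)\}$. We also treat frequencies
which only satisfy $\lambda_{k+m}-\lambda_k\ge m$, with exponentials replaced by
their divided differences. For $m\ge2$ the best constant is comparable to the
square of the same logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=\{\lambda_1<\dots<\lambda_N\}$ be a set of real numbers and let
$I_T:=[-T/2,T/2]$. We are interested in lower bounds, independent of $\Lambda$,
for the $L^1(I_T)$ norm of an \emph{exponential sum}
\begin{equation}\label{eq:f}
f(t)=\sum_{k=1}^Na_ke^{2\pi i\lambda_kt}.
\end{equation}

For integer frequencies and $a_k=1$, Littlewood conjectured that
$\|f\|_{L^1(I_1)}\ge c\log N$. This was proved in 1981 by Konyagin \cite{Ko81}
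and by McGehee, Pigno and Smith \cite{MPS81}. The latter authors obtained the
stronger inequality $\sum|a_k|/k\le C\|f\|_{L^1(I_1)}$. For real frequencies
the natural hypothesis is the \emph{gap condition}
\begin{equation}\label{eq:gap}
\lambda_{k+1}-\lambda_k\ge1.
\end{equation}
Under this condition Ingham \cite{In36} proved that
$\sum|a_k|^2\le C(T)\|f\|^2_{L^2(I_T)}$ for $T>1$, and that this is false for
$T=1$. Later he found that the critical length is admissible in $L^1$ if one
estimates a single coefficient (\cite{In50}, see also Mordell \cite{Mo57}).

\begin{thm}[Ingham]\label{thm:ingham}
If \eqref{eq:gap} holds, then $\max_k|a_k|\le2\|f\|_{L^1(I_1)}$.
\end{thm}

The inequality of McGehee, Pigno and Smith was carried over to real frequencies
by Hudson and Leckband \cite{HL92} for the mean over the whole line, and by
Nazarov \cite{Na95} for finite intervals.

\begin{thm}[Nazarov]\label{thm:nazarov}
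For every $T>1$ there is $C(T)$ such that \eqref{eq:gap} implies
\begin{equation}\label{eq:naz}
\sum_{k=1}^N\frac{|a_k|}{k}\le C(T)\,\|f\|_{L^1(I_T)}.
\end{equation}
\end{thm}

Whether \eqref{eq:naz} persists for $T=1$, as it does for integer frequencies
and as Theorem \ref{thm:ingham} suggests, has remained open. We refer to the
survey of Jaming and Saba \cite{JS23} for this circle of questions. Explicit
constants are given by Jaming, Kellay and Saba \cite{JKS23} for long intervals,
and in \cite{JS23} for all $T>1$; the latter grow like a power of $1/(T-1)$.
Sparse frequencies are studied in \cite{JKSW24}.

\bigskip

The aim of this paper is to settle the critical case. The answer is negative.
For $T=1$ the best constant in \eqref{eq:naz} is comparable to $\log N$, so that
one cannot improve on summing Ingham's estimate term by term. We also show that
the best $C(T)$ is comparable to $\log\frac1{T-1}$ as $T\downarrow1$.

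Our main result, Theorem \ref{thm:main}, covers more generally the condition
$\lambda_{k+m}-\lambda_k\ge m$, which allows frequencies to collide.
Exponentials must then be replaced by divided differences, as in the $L^2$
theory of Avdonin and Ivanov \cite{AI02} and of Baiocchi, Komornik and Loreti
\cite{BKL02}. For $m\ge2$ both Theorems \ref{thm:ingham} and \ref{thm:nazarov}
lose exactly one more logarithm.

For the upper estimates with $m\ge2$ we use the method by which Gaunard \cite{Ga11} extended the interpolation
theorem of Lyubarskii and Seip \cite{LS97} to finite unions of Carleson
sequences. The nodes are grouped into clusters of bounded size, interpolation is
carried out with the generating function, and the data on a cluster enter only
through divided differences, which are estimated on a contour around it. The
Muckenhoupt condition of \cite{Ga11,LS97} is not available at the critical
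length. We replace it by a comparison of the generating function with a function
of positive imaginary part, which is a continuous version of Ingham's argument
in \cite{In50}. The passage from one coefficient to $\sum|a_k|/k$ is based on
the dual construction of \cite{MPS81,Na95}.

The counterexamples come from interpolation with a periodic generating function.
We place many runs of $M-1$ frequencies at steps slightly smaller than $M$. The
resulting sum concentrates near $M+1$ equally spaced points, and the two extreme
ones lie just outside $I_1$. (Concentration at the ends of the interval is also
behind the $L^2$ example in \cite{In36}.) We then move the frequencies slowly
from one run to the next, keeping the values at the interior points fixed. This
leads from runs with very few nonzero coefficients to runs with many large ones,
and the norm on $I_1$ stays bounded.

\bigskip

Section 2 collects what we need on divided differences. In Section 3 we
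construct generating functions and biorthogonal families. Section 4 describes
the moving configurations and states the main result; its proofs are given in
Section 5. The last section discusses the length of the interval and a question
that we leave open.

Throughout, $m\ge1$ is a fixed integer. The constants implied by $\lesssim$,
$\asymp$ and $O(\cdot)$ depend only on $m$. For $z\in\C$ we write $z=x+iy$.

\section{Divided Differences}

\begin{defn}
Let $\sigma=\{\mu_1<\dots<\mu_s\}\subset\R$ and $1\le j\le s$. The $j$th
\emph{divided difference} of a function $F$ on $\sigma$, and the $j$th
\emph{Newton polynomial}, are
\[
\Delta_\sigma^jF:=\sum_{i\le j}\frac{F(\mu_i)}{\prod_{i'\le j,\,i'\ne i}(\mu_i-\mu_{i'})},
\qquad p_\sigma^j(z):=\prod_{i<j}(z-\mu_i).
\]
\end{defn}

Recall that $\Delta_\sigma^jp_\sigma^{i}=\delta_{ij}$, and that the polynomial
$\sum_{j}(\Delta_\sigma^jF)\,p_\sigma^j$ agrees with $F$ on $\sigma$. The next
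estimate does not involve the distances between the points of $\sigma$ (compare
\cite[Section 2]{Ga11}).

\begin{lem}\label{lem:dd}
Let $s\le m$ and $\Omega_\sigma:=\{z:\dist(z,\sigma)\le1/2\}$. If $F$ is
holomorphic near $\Omega_\sigma$, then
$|\Delta_\sigma^jF|\le m2^m\max_{\Omega_\sigma}|F|$.
\end{lem}

\begin{proof}
By the residue theorem,
\[
\Delta_\sigma^jF=\frac1{2\pi i}\int_{\partial\Omega_\sigma}
\frac{F(z)\,dz}{(z-\mu_1)\cdots(z-\mu_j)}.
\]
The contour has length at most $\pi m$, and $|z-\mu_i|\ge1/2$ on it.
\end{proof}

\section{$m$-separated sequences}

\begin{defn}
A set $\Lambda=\{\lambda_1<\dots<\lambda_N\}$ is \emph{$m$-separated} if
$\lambda_{k+m}-\lambda_k\ge m$ for $1\le k\le N-m$. Its \emph{clusters} are the
pieces obtained by cutting $\Lambda$ at every gap of length at least $1$.
\end{defn}

Equivalently, a half-open interval of length $m$ contains at most $m$ points of
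$\Lambda$. A cluster has at most $m$ points and diameter at most $m-1$, and
distinct clusters are at distance at least $1$. If $\lambda_k$ is the $j$th
point of the cluster $\sigma$, we set
\[
\Delta_k:=\Delta_\sigma^j,\qquad p_k:=p_\sigma^j,\qquad
e_k(t):=\Delta_k\big[z\mapsto e^{2\pi izt}\big].
\]
The $e_k$ form a basis of the span of the $e^{2\pi i\lambda_kt}$, and
$|e_k|\lesssim1$ on $[-1,1]$ by Lemma \ref{lem:dd}. For $m=1$ we simply have
$e_k(t)=e^{2\pi i\lambda_kt}$.

We first complete $\Lambda$ to the zero set of a suitable generating function.

\begin{lem}\label{lem:gen}
Let $\Lambda$ be $m$-separated. There exist a set $V\subset\R$ with gaps at
least $1$, a positive measure $\nu$ on $\R$ of mass at most $2$, and an entire
function $S$, real on $\R$, whose zeros counted with multiplicity are the points
of $\Lambda$ together with those of $V$, such that
\begin{gather}
|S(z)|\lesssim e^{\pi|y|}\,|z|\int\frac{d\nu(t)}{|z-t|},\qquad |y|\ge1,\label{eq:S1}\\
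|S(x+i)|\asymp1,\qquad |x|\le m,\label{eq:S2}\\
\frac{\partial}{\partial y}\log|S(z)|=\sum_{S(\zeta)=0}\frac{y}{(x-\zeta)^2+y^2},
\qquad y>0.\label{eq:S3}
\end{gather}
\end{lem}

\begin{proof}
Let $n(t):=\#\{\lambda\in\Lambda:\lambda\le t\}$ and
$\bar n(t):=\frac1m\int_{-m/2}^{m/2}n(t+s)\,ds$. By $m$-separation
$0\le\bar n'\le1$. Hence $\delta(t):=t-\bar n(t)+\bar n(0)$ is nondecreasing and
$1$-Lipschitz, with $\delta(0)=0$. Let $[\delta]$ be $\delta$ rounded towards
zero to an integer, and let $V$ be the set of jumps of $[\delta]$. The function
$\xi:=\delta-[\delta]$ takes values in $[0,1]$ for $t>0$ and in $[-1,0]$ for
$t<0$. For $y>0$ put
\[
\Psi(z):=\exp\int_\R\xi(t)\Big(\frac1{t-z}-\frac t{1+t^2}\Big)dt .
\]
Then $|\Psi(i)|=1$ and $|\log|\Psi(x+i)||\le\pi|x|$. The argument of $z\Psi(z)$
is the Poisson integral of $\pi(\mathbf 1_{(-\infty,0)}+\xi)$, so it lies in
$[0,\pi]$. Nevanlinna's representation gives
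\[
z\Psi(z)=a+bz+\int\Big(z+\frac{1+z^2}{t-z}\Big)d\mu(t),
\]
with $a\in\R$, $b\ge0$, $\mu\ge0$. Taking $z=i$ shows that $|a|\le1$ and
$b+\mu(\R)\le1$. If $\nu$ is $\mu$ plus the unit mass at $0$, we get
\[
|\Psi(z)|\le2|z|\int\frac{d\nu(t)}{|z-t|},\qquad y\ge1 .
\]

Next, $n-\bar n=\sum_{\lambda}\kappa(\cdot-\lambda)$, where $\kappa$ is
supported in $[-m/2,m/2]$, is bounded by $1$ and has mean zero. Therefore
\[
\Theta(z):=\int\frac{n(t)-\bar n(t)}{t-z}\,dt\quad\text{satisfies}\quad
|\Theta(z)|\lesssim\sum_{\lambda\in\Lambda}\frac1{|z-\lambda|^2}\lesssim1,
\qquad y\ge1 .
\]
Define $S(z):=e^{-i\pi(z+\bar n(0))}\Psi(z)e^{-\Theta(z)}$ for $y>0$. Its
argument is $-\pi(x+\bar n(0))$ plus the Poisson integral of the bounded
function $\pi(\xi-n+\bar n)$. The boundary values of this argument form the step
function $-\pi(n+[\delta])$.

Suppose that $n+[\delta]$ jumps by $j\ge0$ at $\zeta\in\R$. Near $\zeta$, the
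argument of $S(z)/(z-\zeta)^j$ is bounded and has a constant boundary value in
$\pi\Z$. By reflection, $S$ extends to a real entire function with the announced
zeros. The estimates for $\Psi$ and $\Theta$ give \eqref{eq:S1} and
\eqref{eq:S2}. Finally, $\partial_y\log|S|=-\partial_x\arg S$ is $\pi$ times the
Poisson integral of the measure $d(n+[\delta])$, which is \eqref{eq:S3}.
\end{proof}

\begin{prop}\label{prop:bi}
Let $\Lambda$ be $m$-separated and $0\le\eps\le1/(2m)$. There are functions
$g_k$ supported in $I_{1+\eps}$ such that $\int e_jg_k\,dt=\delta_{jk}$ and
$\|g_k\|_2\lesssim1$, and such that $G_k(z):=\int g_k(t)e^{2\pi izt}dt$
satisfies
\begin{equation}\label{eq:Gk}
|G_k(z)|\lesssim(1+\eps|z-\lambda_k|)^{-2},\qquad|y|\le1 .
\end{equation}
Moreover, $\|g_k\|_\infty\le2$ if $m=1$, and
$\|g_k\|_\infty\lesssim\log(1/\eps)$ if $m\ge2$ and $\eps>0$.
\end{prop}

\begin{proof}
Fix $k$. After a translation of $\Lambda$ we may assume that $\lambda_k=0$. Let
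\[
\chi(z):=\Big(\frac{\sin(\pi\eps z/2)}{\pi\eps z/2}\Big)^2 ,
\]
with $\chi=1$ if $\eps=0$. This is the Fourier transform of a probability
measure on $I_\eps$, and $|\chi(z)|\lesssim(1+\eps|z|)^{-2}$ for $|y|\le1$.

If $m=1$, Theorem \ref{thm:ingham} and the Hahn--Banach theorem provide a
function on $I_1$, bounded by $2$, whose integral against $e_j$ is
$\delta_{jk}$. Its convolution with that measure has all the required
properties.

Let $m\ge2$ and let $\sigma$ be the cluster of $\lambda_k$. Take $S$ from Lemma
\ref{lem:gen}. Let $U$ be the quotient of $S$ by the factors $z-\zeta$
corresponding to the points of $\sigma$ and to those of $V\cap[-m,m]$. Then $U$
vanishes on $\Lambda\setminus\sigma$, all its zeros are at distance at least $1$
from $\sigma$, and \eqref{eq:S3} holds for $U$. In particular $|U(x+iy)|$
increases with $|y|$, and for $z\in\Omega_\sigma$
\[
0\le\log\frac{|U(x+i)|}{|U(z)|}\le\sum_{U(\zeta)=0}\frac1{(x-\zeta)^2}\lesssim1 .
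\]
With \eqref{eq:S2}, this shows that $|U\chi|\asymp1$ on $\Omega_\sigma$. Set
\[
q:=\sum_{\lambda_j\in\sigma}\Delta_j\Big[\frac{p_k}{U\chi}\Big]\,p_j,\qquad
G_k:=q\,U\chi .
\]
Then $G_k=p_k$ on $\sigma$ and $G_k=0$ on $\Lambda\setminus\sigma$, so that
$\Delta_jG_k=\delta_{jk}$ for all $j$.

By Lemma \ref{lem:dd}, $|q(z)|\lesssim(1+|z|)^{\#\sigma-1}$. By \eqref{eq:S1},
\[
(1+|z|)^{\#\sigma-1}|U(z)|\lesssim e^{\pi|y|}\int\frac{d\nu(t)}{|z-t|},
\qquad|y|\ge1 .
\]
The monotonicity in $|y|$ now shows that $|qU|\lesssim1$ for $|y|\le1$, which
proves \eqref{eq:Gk}. We also see that $G_k$ has exponential type at most
$\pi(1+\eps)$ and that
\[
|G_k(x+i)|\lesssim\frac1{(1+\eps|x|)^{2}}\int\frac{d\nu(t)}{1+|x-t|}.
\]
The right-hand side has $L^2$ norm $O(1)$, and $L^1$ norm $O(\log(1/\eps))$ when
$\eps>0$. By the Paley--Wiener theorem, $G_k$ is the transform of a function
$g_k$ supported in $I_{1+\eps}$. Fourier inversion on the line $y=1$ gives the
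bounds for $\|g_k\|_2$ and $\|g_k\|_\infty$. Finally,
$\int e_jg_k=\Delta_jG_k=\delta_{jk}$.
\end{proof}

\section{Main Result}

\subsection{Moving configurations}

Let $M\ge m+2$ be an integer and $t_l:=l/M-1/2$ for $0\le l\le M$.

\begin{defn}
A \emph{configuration} is a family of affine functions
\[
x_n(\beta)=n+d_n(\beta),\qquad 1\le n\le M-1,\quad\beta\in[0,1],
\]
such that all the numbers $d_n(\beta)$ lie in one interval of length $1/2$
containing $0$, and $x_{n+m}(\beta)-x_n(\beta)\ge m$ whenever both terms are
defined.
\end{defn}

Its generating function and its Lagrange functions are
\begin{gather}
S_\beta(x):=\prod_{n=1}^{M-1}\sin\frac\pi M(x-x_n(\beta)),\notag\\
\ell_n(x,\beta):=\prod_{i\ne n}\frac{\sin\frac\pi M(x-x_i)}{\sin\frac\pi M(x_n-x_i)}
=\frac{S_\beta(x)}{S_\beta'(x_n)\,\frac M\pi\sin\frac\pi M(x-x_n)}.\label{eq:lag}
\end{gather}
The $\ell_n$ belong to the $(M-1)$-dimensional space spanned by the functions
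$x\mapsto e^{2\pi ixt_l}$, $1\le l\le M-1$, and $\ell_n(x_i)=\delta_{ni}$. Hence
$e^{2\pi ixt_l}=\sum_n\ell_n(x)e^{2\pi ix_nt_l}$ for these $l$.

Let $v(t)=\sum_x\hat v(x)e^{2\pi ixt}$ be a finite sum with real frequencies,
and put
\[
c_n(\beta):=\sum_x\hat v(x)\ell_n(x,\beta),\qquad
P_\beta(t):=\sum_{n=1}^{M-1}c_n(\beta)e^{2\pi ix_n(\beta)t}.
\]
Then
\begin{equation}\label{eq:int}
P_\beta(t_l)=v(t_l),\qquad1\le l\le M-1,\quad\beta\in[0,1].
\end{equation}
The following proposition, proved in Section \ref{sec:proofs}, joins $P_0$ to
$P_1$ inside a single exponential sum.

\begin{prop}\label{prop:move}
There is an absolute constant $\gamma$ with the following property. Suppose that
\[
\sum_x|\hat v(x)|\le M,\qquad\sum_{l=1}^{M-1}|v(t_l)|\le2M,
\]
and that at most $r$ of the numbers $c_n(0)$ are nonzero, where $r\ge1$. Put
$\Gamma:=\frac1M\sum_n|c_n(1)|$ and $T:=1+M^{-\gamma}$. Then there exist an
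$m$-separated set with at most $M^\gamma$ points and a sum $f=\sum a_ke_k$ such
that
\[
\|f\|_{L^1(I_T)}\lesssim1,\qquad\max_k|a_k|\gtrsim\Gamma,\qquad
\sum_k\frac{|a_k|}k\gtrsim\Gamma\log\frac M{6r}.
\]
\end{prop}

\subsection{The theorem}

\begin{defn}
Let $D_m(N,T)$ and $C_m(N,T)$ be the smallest constants such that
\[
\max_k|a_k|\le D_m(N,T)\|f\|_{L^1(I_T)},\qquad
\sum_k\frac{|a_k|}k\le C_m(N,T)\|f\|_{L^1(I_T)}
\]
for every $m$-separated set with at most $N$ points and every $f=\sum a_ke_k$.
\end{defn}

\begin{thm}\label{thm:main}
Let $N\ge2$, $1\le T\le3/2$, and
$\mathcal L:=\log\min\{N,1/(T-1)\}$, where $1/0=\infty$. Then
\[
C_1(N,T)\asymp\mathcal L,
\]
and for every $m\ge2$,
\[
D_m(N,T)\asymp\mathcal L,\qquad C_m(N,T)\asymp\mathcal L^2 .
\]
In particular, Nazarov's inequality \eqref{eq:naz} is false for $T=1$.
\end{thm}

\begin{rem}
The constants decrease with $T$. Thus Theorem \ref{thm:nazarov} holds for
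divided differences over $m$-separated sets, for every $T>1$. On the other hand,
Theorem \ref{thm:ingham} has no analogue at $T=1$ when $m\ge2$.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:move}}

\subsubsection{Polynomial bounds}

We claim that, for some $B=M^{C}$ with $C$ an absolute positive integer,
\begin{equation}\label{eq:B}
|\partial_\beta^{\,i}\partial_t^{\,j}P_\beta(t)|\le B,\qquad
i\le2,\quad j\le1,\quad\beta\in[0,1],\quad|t|\le1 .
\end{equation}
By Cauchy's estimates it is enough to prove that $|\ell_n(x,\beta)|\le M^{O(1)}$
for real $x$ and for complex $\beta$ within distance $1/4$ of $[0,1]$. All
constants in this step are absolute.

For such $\beta$ we have $|d_i|\le5/8$ and $|d_i-d_n|\le3/4$. Write
$\|w\|:=\dist(w,M\Z)$ and $s(w):=|\sin(\pi w/M)|$. On the strip
$|\operatorname{Im}w|\le1$ we have $s(w)\asymp\|w\|/M$, and $s$ is
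$O(1/M)$-Lipschitz. If $x_0$ is an integer nearest to $x$, it follows that
\begin{align*}
s(x_n-x_i)&\ge s(n-i)\,e^{-O(1/\|n-i\|)}, && i\ne n,\\
s(x-x_i)&\le s(x_0-i)\,e^{O(1/\|x_0-i\|)}, && i\not\equiv x_0\pmod M .
\end{align*}
A factor with $i\equiv x_0$ is $O(1)$. Let $\Pi:=\prod_{i=1}^{M-1}s(i)$, and note
that each factor of $\Pi$ lies in $[2/M,1]$. The denominator of the product in
\eqref{eq:lag} is thus at least $M^{-O(1)}\Pi$ in modulus, and the numerator is
at most $M^{O(1)}\Pi$. This proves \eqref{eq:B}.

\subsubsection{The sum}

Choose
\[
\eta:=\frac1{BM^2},\qquad K:=\eta^{-2},\qquad Q:=KM,\qquad L:=M-\eta .
\]
For real $j$ let $w_j:=(1-|j|/Q)_+$. Let $\beta_j$ be equal to $0$ for
$j\le-K$, equal to $1$ for $j\ge0$, and affine in between. With
$Z(t):=e^{2\pi i(Lt+M/2)}$ we define
\begin{equation}\label{eq:ex}
f(t):=\sum_{j\in\Z}w_jZ(t)^jP_{\beta_j}(t).
\end{equation}
Its frequencies are among the numbers $jL+x_n(\beta_j)$ with $|j|<Q$. We call
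those with a given $j$ the $j$th \emph{run}.

Consecutive frequencies differ by at least $1/2$. Two frequencies which are $m$
places apart differ by at least $m$ if they are in the same run. Otherwise they
are in adjacent runs and differ by at least $m+1-\eta-1/2\ge m$. Let $\Lambda$
be the set of frequencies whose coefficient is nonzero. It is $m$-separated and
has at most $2QM$ points. We fix $\gamma$ so that $2QM\le M^\gamma$ and
$M^{-\gamma}\le\eta/(2M)$.

\subsubsection{The norm}

We have $Z=1$ at the points $\tilde t_l:=(l-M/2)/L$, and
$|\tilde t_l-t_l|\le\eta$ for $0\le l\le M$. The cells
$J_l:=\{|t-\tilde t_l|\le1/(2L)\}$, $0\le l\le M$, cover $I_T$. For $t\in J_l$
put $d:=|t-\tilde t_l|$, so that $|1-Z(t)|\ge d$.

If $Y\in C^2[0,1]$ and $|Y|,|Y'|,|Y''|\le H$, then
\begin{equation}\label{eq:abel}
\Big|\sum_jw_jZ^jY(\beta_j)\Big|\lesssim H\min\Big\{Q,\frac1{Kd^2}\Big\}.
\end{equation}
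The first bound is trivial. For the second, observe that
$j\mapsto w_jY(\beta_j)$ is continuous and compactly supported. Its derivative
has four jumps of size $O(H/K)$. Elsewhere its second derivative is $O(H/K^2)$
on $[-K,0]$ and zero off this interval. The second differences of the sequence
therefore have $\ell^1$ norm $O(H/K)$, and \eqref{eq:abel} follows on
multiplying the sum by $(1-Z)^2$.

Let $1\le l\le M-1$. By \eqref{eq:int}, on $J_l$ we can write
\[
f(t)=v(t_l)\sum_jw_jZ^j+\sum_jw_jZ^j\big(P_{\beta_j}(t)-P_{\beta_j}(t_l)\big).
\]
The Fej\'er kernel $\sum w_jZ^j$ is nonnegative and has integral $1/L$ over
$J_l$. To the second sum we apply \eqref{eq:abel}, with $H=B(d+\eta)$ by
\eqref{eq:B}. The minimum in \eqref{eq:abel} has integral $O(\sqrt{Q/K})$.
Separating $d\le\eta$ from $d>\eta$, we obtain
\[
\int_{J_l}|f|\le\frac{|v(t_l)|}L+O\Big(B\eta\sqrt M+\frac B{K\eta}\Big).
\]

For the two extreme cells, note that
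$\tilde t_M=-\tilde t_0\ge\frac12+\frac\eta{2M}$. Hence $d\ge\eta/(4M)$ on
$I_T\cap(J_0\cup J_M)$. By \eqref{eq:abel} with $H=B$, this set contributes
$O(BM/(K\eta))$. Altogether,
\[
\|f\|_{L^1(I_T)}\le\frac{2M}L+O\Big(BM^{3/2}\eta+\frac{BM}{K\eta}\Big)\lesssim1 .
\]

\subsubsection{The coefficients}

Write $f=\sum b_ke^{2\pi i\lambda_kt}=\sum a_ke_k$. The gaps of $\Lambda$ are at
least $1/2$, so $|b_k|\le2^m\sum|a_i|$, where $\lambda_i$ runs over the cluster
of $\lambda_k$. Two indices in the same cluster have ratio at most $m$. It thus
suffices to prove the lower bounds for the $b_k$.

The run $j=0$ gives $\max|b_k|\ge\Gamma$. The runs with $j\le-K$ contain at most
$Qr$ points of $\Lambda$, and those with $-K<j<0$ contain at most $Q$. A point
$\lambda_k$ in a run $j\ge0$ therefore has
\begin{equation}\label{eq:index}
k\le2Qr+(j+1)M .
\end{equation}
If $0\le j<Q/2$, the sum of the $|b_k|$ over the $j$th run is at least
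$\Gamma M/2$. Consequently
\[
\sum_k\frac{|b_k|}k\ge\frac\Gamma2\sum_{0\le j<Q/2}\frac1{2Kr+j+1}
\ge\frac\Gamma2\log\frac M{6r},
\]
and the proposition is proved.\qed

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Lower estimates}

A single exponential shows that both constants are at least $2/3$. We may thus
assume that $\mathcal L$ is large. Let $M$ be the largest integer with
$M\equiv1\pmod m$ and $M^\gamma\le\min\{N,1/(T-1)\}$. Then $M$ is large and
$\log M\asymp\mathcal L$. It remains to choose the data in Proposition
\ref{prop:move}.

We will compare with the generating function of $\{1,\dots,M-1\}$,
\[
S_*(x)=\kappa_M\frac{\sin\pi x}{\sin(\pi x/M)},\qquad
S_*'(j)=\frac{\kappa_M\pi(-1)^j}{\sin(\pi j/M)}\quad(j\in\Z\setminus M\Z),
\]
where $\kappa_M$ is a nonzero constant.

\medskip

\emph{The case $m=1$.} Take $x_1(\beta)=(1+\beta)/2$, $x_n(\beta)=n$ for
$n\ge2$, and $v(t)=e^{i\pi t}$. Since the frequency of $v$ is $x_1(0)$, we have
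$c_n(0)=\delta_{n1}$ and $r=1$. For $\beta=1$, formula \eqref{eq:lag} gives
\[
|c_n(1)|=|\ell_n(\tfrac12,1)|
=\frac{\sin(\pi n/M)}{M\sin\frac\pi{2M}\,\sin\frac{\pi(n-1/2)}M}\ge\frac2\pi,
\qquad1\le n\le M/2 .
\]
So $\Gamma\gtrsim1$, and Proposition \ref{prop:move} yields
$C_1(N,T)\gtrsim\log M$.

\medskip

\emph{The case $m\ge2$.} Let $b\in(0,1/4]$ be a small constant, depending only
on $m$, to be fixed below. Put $\omega:=e^{2\pi i/m}$ and
$R:=\lfloor\sqrt M\rfloor$, and take
\[
d_n(\beta):=\beta b\cos\frac{2\pi n}m,\qquad
v(t):=\sum_{0<|j|<R}\Big(1-\frac{|j|}R\Big)(-1)^j\omega^{-j}e^{2\pi ijt}.
\]
This is a configuration, since $d_{n+m}=d_n$. The function $v+1$ is a translate
of the Fej\'er kernel of degree less than $M$, so $\sum_{l=1}^M|v(t_l)|\le2M$.

For $j\in\Z\setminus M\Z$ let $j^*\in\{1,\dots,M-1\}$ be its residue modulo $M$.
Then $\ell_n(j,0)=0$ unless $n=j^*$, and we can take $r=2R$. It remains to show
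that $\Gamma\gtrsim\log M$. From now on $\beta=1$.

For $|u|\le b$ we have
\begin{equation}\label{eq:prod}
\prod_{n\ne j^*}\frac{\sin\frac\pi M(j+u-x_n)}{\sin\frac\pi M(j-n)}=1+O(b).
\end{equation}
Indeed, put $\theta_n:=\frac\pi M\cot\frac\pi M(j-n)$, so that
$|\theta_n|\le1/\|j-n\|$. The logarithm of the $n$th factor is
$(u-d_n)\theta_n+O(b^2/\|j-n\|^2)$. The sum of $\theta_n$ over all residues
other than $j^*$ is zero, so its sum over the indices in \eqref{eq:prod} is
$-\theta_0=O(1)$. Moreover $\theta_n$ is monotone on each side of $j^*$, and the
partial sums of $d_n$ are $O(b)$. Summation by parts gives
$\sum d_n\theta_n=O(b)$, and \eqref{eq:prod} follows.

Taking $u=0$, and then $j=n$ and $u=d_n$, we get
\[
S_1(j)=-d_{j^*}S_*'(j)\,(1+O(b)),\qquad S_1'(x_n)=S_*'(n)\,(1+O(b)).
\]
For $M/4\le n\le3M/4$ and $0<|j|<R$, formula \eqref{eq:lag} now gives
\[
\ell_n(j,1)=(-1)^{j+n}\,\frac{d_{j^*}}j\,\big(1+O(b+M^{-1/2})\big).
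\]

Since $M\equiv1\pmod m$, we have $d_{j^*}=b\cos(2\pi j/m)$ for $j>0$, and
$d_{j^*}=b\cos(2\pi(j+1)/m)$ for $j<0$. Let $\alpha$ be the mean of the periodic
sequence $\omega^{-j}\cos(2\pi j/m)$; it equals $1$ if $m=2$ and $1/2$
otherwise. The mean of $\omega^{-j}\cos(2\pi(j+1)/m)$ is $\omega\alpha$. Summing
separately over positive and negative $j$, we find
\[
(-1)^nc_n(1)=b\,\Big((1-\omega)\alpha+O(b+M^{-1/2})\Big)\log R+O(1).
\]
As $\omega\ne1$, we can fix $b$ so that $|c_n(1)|\gtrsim\log M$ for large $M$
and all $n\in[M/4,3M/4]$. Thus $\Gamma\gtrsim\log M$, while
$\log(M/6r)\gtrsim\log M$. Proposition \ref{prop:move} yields
$D_m(N,T)\gtrsim\log M$ and $C_m(N,T)\gtrsim\log^2M$.

\subsubsection{Upper estimates for $T>1$}

Let $0<\eps\le1/(2m)$ and $f=\sum a_ke_k$. Take the functions $g_k$ of
Proposition \ref{prop:bi}, and a bound $A\ge1$ for the norms $\|g_k\|_\infty$.
We can choose $A=2$ if $m=1$, and $A\lesssim\log(1/\eps)$ otherwise. Since
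$a_k=\int fg_k$, we have $D_m(N,1+\eps)\le A$. We claim that
\begin{equation}\label{eq:up}
\Sigma:=\sum_k\frac{|a_k|}k\lesssim A\log(1/\eps)\,\|f\|_{L^1(I_{1+\eps})}.
\end{equation}

Choose $|u_k|=1$ with $u_ka_k=|a_k|$. For $n=1,2,4,\dots$ put
\[
\phi_n:=\frac1{2A}\sum_{n\le k<2n}\frac{u_k}k\,g_k ,
\]
where terms with $k>N$ are omitted. Then $|\phi_n|\le1/2$ and
$\sum_n\int f\phi_n=\Sigma/(2A)$. By \eqref{eq:Gk}, both $\int_\R|G_k|$ and
$\sup_\R\sum_k|G_k|$ are $O(1/\eps)$. The Plancherel and Cauchy--Schwarz
inequalities give
\[
\|\phi_n\|_2\lesssim A^{-1}\eps^{-1}n^{-1/2}.
\]

Let $\psi_n$ be the function in the Hardy space $H^2$ of the upper half-plane
whose real part on $\R$ is $\log(1-|\phi_n|)$. Then
$\operatorname{Re}\psi_n\le0$ and $\|\psi_n\|_2\lesssim\|\phi_n\|_2$. For an
integer $s\ge1$ to be chosen, put
\[
\rho:=2^s,\qquad H_n:=\exp\sum_{i\ge1}\psi_{\rho^in}.
\]
Since $|e^w-1|\le|w|$ for $\operatorname{Re}w\le0$, we have $H_n-1\in H^2$ and
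\[
\|H_n-1\|_2\lesssim\eps^{-1}(\rho n)^{-1/2}.
\]
On $\R$ we have $|\phi_{\rho n}H_{\rho n}|=|H_{\rho n}|-|H_n|$ and
$|\phi_nH_n|\le|H_n|$. Hence the sum of $|\phi_nH_n|$ along a progression
$n_0,\rho n_0,\rho^2n_0,\dots$ is at most $1$. The powers of $2$ split into $s$
such progressions, and the $\phi_n$ are supported in $I_{1+\eps}$. Therefore
\begin{equation}\label{eq:split}
\frac\Sigma{2A}\le s\,\|f\|_{L^1(I_{1+\eps})}+\sum_k|a_k|\sum_n|E_{k,n}|,
\qquad E_{k,n}:=\int e_k\phi_n(H_n-1)\,dt .
\end{equation}

If $k\le8mn$, the Cauchy--Schwarz inequality gives
\[
|E_{k,n}|\lesssim A^{-1}\eps^{-2}\rho^{-1/2}n^{-1}.
\]
Let now $k>8mn$. Write $H_n(t)-1=\int_0^\infty h(\xi)e^{2\pi i\xi t}d\xi$, where
$\|h\|_2=\|H_n-1\|_2$. Then
\[
E_{k,n}=\frac1{2A}\sum_{n\le j<2n}\frac{u_j}j
\int_0^\infty h(\xi)\,\Delta_k\big[G_j(\cdot+\xi)\big]\,d\xi .
\]
If $\sigma$ is the cluster of $\lambda_k$, $z\in\Omega_\sigma$ and $j<2n$, then
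$\operatorname{Re}z-\lambda_j\ge k-j-2m\ge k/2$. By Lemma \ref{lem:dd} and
\eqref{eq:Gk}, the divided difference above is $O(\eps^{-2}(k+\xi)^{-2})$. Hence
\[
|E_{k,n}|\lesssim A^{-1}\eps^{-3}\rho^{-1/2}n^{-1/2}k^{-3/2}.
\]

Summing the two estimates over dyadic $n$, we obtain
\[
\sum_n|E_{k,n}|\lesssim A^{-1}\eps^{-3}\rho^{-1/2}k^{-1}.
\]
We can thus choose $s\lesssim\log(1/\eps)$ so that the double sum in
\eqref{eq:split} is at most $\Sigma/(4A)$. This proves \eqref{eq:up}. With
$\eps=(T-1)/m$ we get the upper estimates of the theorem, with
$\log\frac1{T-1}$ in place of $\mathcal L$.

\subsubsection{Upper estimates in terms of $N$}

Proposition \ref{prop:bi} with $\eps=0$ gives $|a_k|\lesssim\|f\|_{L^2(I_1)}$.
Writing $F:=\max_{[-1,1]}|f|$, we deduce
\[
F\lesssim N\|f\|_{L^2(I_1)}\le NF^{1/2}\|f\|_{L^1(I_1)}^{1/2},
\]
so that $F\lesssim N^2\|f\|_{L^1(I_1)}$. For $\eps=1/(mN^2)$ it follows that
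$\|f\|_{L^1(I_{1+\eps})}\lesssim\|f\|_{L^1(I_1)}$. The previous step, applied
with this $\eps$, gives the upper estimates with $\log N$ in place of
$\mathcal L$, for every $T\ge1$. The proof of Theorem \ref{thm:main} is
complete.\qed

\section{About the length of the interval}

The restriction $T\ge1$ in Theorem \ref{thm:main} is natural. The function
$(1-e^{2\pi it})^{N-1}$ has consecutive integer frequencies, and the moduli of
its coefficients add up to $2^{N-1}$. For $T<1$ it is bounded on $I_T$ by
$(2\sin(\pi T/2))^{N-1}$. Below the critical length the constants therefore grow
exponentially with $N$.

At the critical length, the failure already occurs for one fixed sequence.

\begin{cor}
There is a sequence $(\lambda_k)_{k\ge1}$ satisfying \eqref{eq:gap} such that,
for $T=1$, no constant makes \eqref{eq:naz} valid for all finite sums
\eqref{eq:f} with these frequencies.
\end{cor}

\begin{proof}
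Consider the sums \eqref{eq:ex} used for $m=1$, along a rapidly increasing
sequence of values of $M$. Translate their sets of frequencies so that they
follow one another at distance $1$; this does not change $|f|$. We can arrange
that each set is preceded by at most $Q$ points, where $Q$ is its own parameter.
Then \eqref{eq:index} holds with $3Qr$ in place of $2Qr$. We still have
$\sum|a_k|/k\gtrsim\log M$ and $\|f\|_{L^1(I_1)}\lesssim1$.
\end{proof}

Finally, consider Littlewood's problem in the form where \eqref{eq:gap} holds
and $|a_k|\ge1$ for all $k$. Theorem \ref{thm:main} gives
\[
\|f\|_{L^1(I_T)}\gtrsim\frac{\log N}{\log(1/(T-1))},\qquad1<T\le3/2 .
\]
Our examples contain small coefficients. They do not decide whether the bound
$\|f\|_{L^1(I_1)}\gtrsim\log N$ holds under this additional hypothesis, and we
leave that question open.

\end{document}
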